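\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\title{Equations for the moduli of stable reductive pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
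\newcommand{\wG}{\widetilde G}
\newcommand{\wT}{\widetilde T}
\newcommand{\wL}{\widetilde\Lambda}
\newcommand{\M}{\mathrm M}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

This paper continues the study of the moduli spaces of stable reductive pairs, introduced by Alexeev and Brion in \cite{AB1,AB2}. Our aim is to determine these spaces as schemes, by writing down their equations. They parametrize equivariant compactifications of a connected reductive group $G$ and their degenerations, together with an ample divisor that contains no orbit. The main result of \cite{AB2} is that the pairs with a given multiplicity--free support have a projective coarse moduli space. For conjugation--invariant divisors, that paper also finds that the normalization of the reduced space is a union of toric varieties.

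The construction was later extended to stable spherical varieties in \cite{AB3}, where the irreducible components of the moduli space are shown to be rational. Alexeev and Knutson \cite{AK} obtained proper algebraic spaces of reduced schemes finite over $\bP^n$, with no condition on multiplicities. In the toric case, which goes back to \cite{Al}, the normalization of the main component has a modular meaning \cite{Ol,AM}, and its kappa classes have been computed \cite{Han}. Chuvashova and Pechenkin \cite{CP} presented a stack of affine stable toric varieties as a quotient of an open part of a toric Hilbert scheme, and such Hilbert schemes have binomial equations \cite{PS,HS}. For noncommutative $G$, we know of no description of the scheme structure.

We prove that each moduli space of \cite{AB2}, for arbitrary or for conjugation--invariant divisors, is \emph{a closed subscheme of a projective space defined by monomials and differences of monomials}. In particular, its irreducible and embedded components are toric varieties, before any normalization. The same holds for every support, multiplicity--free or not, up to the action of the finite automorphism group of the support.

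Locally, this cannot be sharpened. \emph{Every singularity defined by such equations occurs on the spaces of \cite{AB2} if and only if $G$ has rank at least three.}

The method is to embed the homogeneous coordinate ring of a family, over an arbitrary base, into a product of algebras taken from Vinberg's family \cite{Vi}. For irreducible fibers over an integral base, the role of that family was found in \cite{AB1}, and our Lemma~\ref{lem:vinberg} adapts the computation of isotropy Lie algebras made there. As in \cite{CP}, we work with one fan that refines all the possible subdivisions.

The paper is arranged as follows. Section~\ref{sec:def} defines an affine scheme $Z$ by explicit equations. In Section~\ref{sec:fam} we show that these equations describe all families of polarized stable reductive varieties.

In Section~\ref{sec:mod} we add the divisor and obtain the moduli space as a torus quotient (Theorem~\ref{thm:main}). We then find the polytopes of its components (Theorem~\ref{thm:comp}), which corrects a formula of \cite{AB2}.

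In Section~\ref{sec:sing} we prove the result on singularities (Theorem~\ref{thm:sing}). Encoding equations by plane configurations is an idea familiar from Mn\"ev's theorem and \cite{Va}; see \cite{CNS} for a tropical version that produces toric singularities.

The last section shows that the components of the spherical moduli spaces of \cite{AB3} are toric as well (Theorem~\ref{thm:sph}), and lists what remains open.

\section{Main definitions}\label{sec:def}

We keep the notation of \cite{AB2}, and quote \cite{AB1,AB2,AB3} by the numbering of their arXiv versions. The field $k$ is algebraically closed of characteristic zero, and schemes are locally Noetherian. The group $G$ has maximal torus $T$, opposite maximal unipotent subgroups $U,U^-$, Weyl group $W$, weight lattice $\Lambda$ and simple roots $\Pi$. Its rank is $\dim T$. Put $\wG=\bG_m\times G$, $\wT=\bG_m\times T$ and $\wL=\bZ\oplus\Lambda$; the first coordinate of a weight is its \emph{degree}. The cone over a polytope $\delta$, placed in degree one, is $\Cone\delta$. A superscript $0$ on a cone or a polytope denotes the relative interior, and $+$ denotes the dominant part.

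\begin{definition}
An \emph{affine stable reductive variety} for $\wG$ is a connected seminormal affine $\wG\times\wG$--variety with connected stabilizers, whose algebra is a sum of \emph{blocks} $\End V_\lambda$ with bounded multiplicities (cf.\ \cite[Prop.~2.7]{AB1}).

A \emph{polarized stable reductive variety} is a connected projective $G\times G$--variety $X$ with an ample linearized sheaf $L$, such that the spectrum of $R(X,L)=\bigoplus_{n\ge0}H^0(X,L^n)$ is of this kind.

A \emph{stable reductive pair} has, in addition, a section $s$ of $L$ that vanishes identically on no orbit. It is \emph{conjugation--invariant} if $\diag G$ fixes $s$. Families are flat and proper, and isomorphisms preserve $L$, its linearization and $s$.
\end{definition}

We use three facts from \cite{AB2}.

\begin{itemize}
\item[(A)] (Theorems 2.6--2.8.) One has $R(X,L)=\varprojlim_{\delta\in\Delta/W}R_\delta$. Here $\Delta$ is a $W$--complex of lattice polytopes with a reference map $\rho:|\Delta|\to\Lambda_\bR$, and $R_\delta$ is a domain with one block for each lattice point of $\Cone\delta^+$. The transition maps kill the blocks outside a face. They are twisted by a cocycle $t$, and $(X,L)$ is determined by $\Delta$ and the class of $t$ in $H^1(\Delta/W,\Aut)$. The group $\Aut(\delta)$ is diagonalizable, with character group $(\wL\cap\lin\Cone\delta)/\bZ K_\delta$, where $K_\delta$ consists of the simple roots whose hyperplanes cut $\delta$ in two.

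\item[(B)] (Theorems 2.9 and 4.1.) For a family over $\Spec A$, one has $R(X,L)=\bigoplus F_\lambda\otimes\End V_\lambda$. The $F_\lambda$ are locally free of finite rank and commute with base change, and $F_0=A$.

\item[(C)] Let $\nu,\lambda_1,\dots,\lambda_n$ be dominant, and let $\sum\lambda_i-\nu$ be a sum of simple roots. Then $V_{N\nu}\subset(\bigotimes V_{\lambda_i})^{\otimes N}$ for some $N>0$.
\end{itemize}
To obtain (C), note that $\nu$ lies in the dominant part of $\Conv(W\sum\lambda_i)$. The vertices of this part are centroids of faces and are covered by \cite[Lemma~4.9]{AB2}. Cartan products give the other rational points.

\begin{definition}
The \emph{support} of $(X,L)$ is the space $\cD=|\Delta|^+$ with its map $\rho$; it determines $|\Delta|$. It is \emph{multiplicity--free} if $\rho$ is injective. We write $\Aut\cD$ for the finite group of homeomorphisms of $\cD$ over $\Lambda_\bR$.
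\end{definition}

Fix a support $\cD$. Let $\Omega$ be the set of $W$--translates of the lattice points of $\rho(\cD)$. Choose a complete rational fan $\Sigma$ in $\wL_\bR$ such that the dominant chamber, and every cone generated by a subset of $(\{1\}\times\Omega)\cup(-\Pi)$, is a union of cones of $\Sigma$.

Then $\Cone\cD$ is divided into \emph{cells}, each mapped bijectively onto a cone $\kappa\in\Sigma$. The interiors of the cells over $\kappa$ are the connected components of $\rho^{-1}(\kappa^0)$. For $\kappa\ne0$ let $C_\kappa$ be the set of these cells. Giving $\cD$ is the same as giving the sets $C_\kappa$ with the face maps $C_\kappa\to C_{\kappa'}$. We call these data the \emph{diagram} of $\cD$.

Let $\Gamma=\rho^{-1}(\wL)\subset\Cone\cD$, and write $V_p=V_{\rho(p)}$ for $p\in\Gamma$. The letters $\sigma,\tau$ always denote maximal cells. Put $\Lambda_\sigma=\wL\cap\lin\rho(\sigma)$ and choose a point $p_\sigma\in\Gamma\cap\sigma^0$. For each $p\in\Gamma$ choose a maximal cell $\sigma(p)$ containing $p$.

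\begin{definition}
A point $p\in\Gamma$ is \emph{visible from $\sigma$} if $\rho(p)\in\Lambda_\sigma$, the segment from $\rho(p_\sigma)$ to $\rho(p)$ has exactly one lift to $\Cone\cD$ starting at $p_\sigma$, and this lift ends at $p$.
\end{definition}

The lattice points of $\sigma$ are visible from $\sigma$, and over each weight at most one point is visible. If $\cD$ is a convex polytope, all points are visible.

\begin{definition}\label{def:Z}
Introduce variables $a_\sigma(p)$, for $p$ visible from $\sigma$, and $q_{\sigma,\alpha}$, for $\alpha\in\Pi\cap\Lambda_\sigma$. For other $p$ and $\alpha$ these symbols mean $0$. If $\gamma=\sum n_\alpha\alpha$, put $q_\sigma^\gamma=\prod q_{\sigma,\alpha}^{n_\alpha}$. The affine scheme $Z$ is defined by the following conditions.
\begin{enumerate}
\item One has $a_\sigma(0)=a_{\sigma(p)}(p)=1$, and $a_\sigma(p)$ is invertible for $p\in\sigma$.
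\item Whenever $V_\nu\subset V_p\otimes V_{p'}$ and $\gamma=\rho(p)+\rho(p')-\nu$, one has
\begin{equation}\label{eq:Z}
a_\sigma(p)\,a_\sigma(p')\,q_\sigma^\gamma
=a_\sigma(r)\;a_{\sigma(r)}(p)\,a_{\sigma(r)}(p')\,q_{\sigma(r)}^\gamma .
\end{equation}
Here $r$ is the point over $\nu$ visible from $\sigma$. If there is no such point, the right side is $0$.
\end{enumerate}
\end{definition}

Let $H_\sigma=\Hom(\Lambda_\sigma,\bG_m)$ and $H=\prod H_\sigma$. An element $h\in H$ acts on $Z$ by multiplying $a_\sigma(p)$ by $h_\sigma(\rho(p))/h_{\sigma(p)}(\rho(p))$, and $q_{\sigma,\alpha}$ by $h_\sigma(\alpha)^{-1}$.

\section{Families of polarized stable reductive varieties}\label{sec:fam}

\subsection{The support in a family}

Consider a family over $S=\Spec A$. Put $R=R(X,L)$ and $Y=R^{U^-\times U}=\bigoplus F_\lambda$; this is a finitely generated $\wL$--graded $A$--algebra. Shrinking $S$, we may assume that the $F_\lambda$ of degree one have constant ranks. Then the same fan $\Sigma$ serves for all fibers.

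On a geometric fiber, (A) gives a basis $(e_p)_{p\in\Gamma}$ of $Y$ such that $e_p$ has nonzero image in $R_\delta$ exactly when $p\in\Cone\delta^+$. Hence, for any cell $x$,
\begin{equation}\label{eq:rules}
\begin{aligned}
e_pe_{p'}&=(\text{unit})\cdot e_{p+p'}&&\text{if }p\in x^0,\ p'\in x,\\
e_pe_{p'}&=0&&\text{if }p\ne p',\ \rho(p)=\rho(p').
\end{aligned}
\end{equation}
In the first case $e_{p'}$ divides a power of $e_p$. So the open set $\{e_p\ne0\}$ depends only on $x$, and it grows when $x$ is replaced by a face. A maximal cell $\sigma$ belongs to a single $\delta\in\Delta/W$, and its open set is the torus with character group $\Lambda_\sigma$.

Return to the family. For $\kappa\ne0$ and a lattice point $\lambda\in\kappa^0$, let $\cU_\kappa\subset\Spec Y$ be the complement of the zero set of $F_\lambda$. By looking at fibers, we see that $\cU_\kappa$ is independent of $\lambda$, and that $\cU_\kappa\subset\cU_{\kappa'}$ for a face $\kappa'$. The good quotient of $\cU_\kappa$ by $\wT$ is
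$$\cC_\kappa=\Proj\bigoplus_{n\ge0}F_{n\lambda}.$$
It is flat and projective over $S$, with finite reduced geometric fibers, so it is finite \'etale. The map $F_\lambda\to H^0(\cC_\kappa,\cO(1))$ is an isomorphism, since it is one on fibers. The inclusions of open sets induce morphisms $\cC_\kappa\to\cC_{\kappa'}$.

We have obtained a finite diagram of finite \'etale $S$--schemes whose geometric fibers are the diagrams of the supports. Such a diagram is \'etale locally constant. We define a \emph{marking} of the family to be an isomorphism of this diagram with the constant diagram of $\cD$.

\begin{lemma}\label{lem:support}
The support is locally constant in a family. Where it equals $\cD$, the markings form a torsor under $\Aut\cD$.

For a marked family, $Y=\bigoplus_{p\in\Gamma}F_p$ with $F_p$ invertible. If $e_p$ is a local generator of $F_p$, then:
\begin{enumerate}
\item For $p\in x^0$, the ring $Y_x=Y[e_p^{-1}]$ depends only on the cell $x$, and its part of weight zero is $A$.
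\item If $\rho(p)\in\rho(x)$, then $e_p$ is a unit in $Y_x$ when $p\in x$, and is zero in $Y_x$ otherwise.
\item For a maximal cell $\sigma$, the scheme $\Spec Y_\sigma$ is an $H_\sigma$--torsor over $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two assertions were just shown. A marking splits $\cU_\kappa$ into disjoint open sets $\Spec Y_x$, $x\in C_\kappa$, and splits $F_\lambda$ accordingly. The inclusions $\cU_\kappa\subset\cU_{\kappa'}$ respect the face maps. This gives the decomposition, (1) and (2).

The weight spaces of $Y_\sigma$ are flat, and finitely generated over its part of weight zero. So (3) can be checked on fibers.
\end{proof}

\begin{lemma}\label{lem:visible}
If $e_p$ is nonzero in $Y_\sigma$, then $p$ is visible from $\sigma$.
\end{lemma}

\begin{proof}
We may assume that $A$ is local and $p\ne0$. Clearly $\lambda=\rho(p)$ lies in $\Lambda_\sigma$. Cut the segment at rational points $\rho(p_\sigma)=\mu_0,\mu_1,\dots,\mu_n=\lambda$, so that each interval $(\mu_{i-1},\mu_i)$ lies in the interior of a cone $\kappa_i$. Then $\kappa_1=\rho(\sigma)$.

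We show by induction that the part up to $\mu_i$ has a unique lift, and that $e_p\ne0$ in $Y_x$, where $x$ is the cell over $\kappa_i$ through which the lift passes. For $i=n$, Lemma~\ref{lem:support}(2) then gives $p\in x$, as required.

Let $i<n$, and let $v$ be the face of $x$ whose interior contains the end of the lift. Take a lattice point $r$ on the ray through this end, so far out that
$$\rho(r)+\lambda\in\kappa_{i+1}^0,\qquad \rho(r)-\lambda\in\kappa_i^0.$$
The continuations of the lift correspond to the cells $y\supset v$ over $\kappa_{i+1}$. Let $e_y$ be the generator attached to the point of $y$ over $\rho(r)+\lambda$. Let $e'$ be the one attached to the point of $x$ over $\rho(r)-\lambda$.

By Lemma~\ref{lem:support}(2), $e_pe_r=\sum_{y\supset v}b_ye_y$ with $b_y\in A$. This element is nonzero in $Y_x$, so some term $b_ye_y$ is nonzero there. For this $y$ we have $e_p\ne0$ in $Y_y$. In $Y_v$ write $e'e_y=te_r^2$ with $t\in A$. Then $t\ne0$, since $e'$ is a unit in $Y_x$. If there were a second cell $y'\supset v$, then $e_y$ would vanish in $Y_{y'}$, where $e_r$ is a unit. This would give $t=0$.
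\end{proof}

\subsection{Comparison with Vinberg's family}

For $q\in A^\Pi$, let $\cV_q$ be the module $A\otimes k[\wG]=\bigoplus A\otimes\End V_\lambda$ with the multiplication
$$\varphi*\psi=\sum_\nu q^{\lambda+\mu-\nu}(\varphi\psi)_\nu,
\qquad\varphi\in\End V_\lambda,\quad\psi\in\End V_\mu.$$
It is a commutative $\wG\times\wG$--algebra. Write $\End V_\lambda=V_\lambda^*\otimes V_\lambda$. For $v$ of weight $\mu$ put
\begin{equation}\label{eq:eps}
\varepsilon_q(v^*\otimes v)=q^{\lambda-\mu}\langle v^*,v\rangle .
\end{equation}
Evaluation at $1\in\wG$ is multiplicative, and the exponents of $q$ add up. Hence $\varepsilon_q:\cV_q\to A$ is an algebra homomorphism.

\begin{lemma}\label{lem:vinberg}
For a marked family, fix a graded isomorphism $Y_\sigma\simeq A[\Lambda_\sigma]$, and let $a:Y_\sigma\to A$ send all monomials to $1$. There is a unique $q\in A^\Pi$, with $q_\alpha=0$ for $\alpha\notin\Lambda_\sigma$, such that
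$$\Phi=a\otimes\mathrm{id}:\ R=\bigoplus F_\lambda\otimes\End V_\lambda\longrightarrow\cV_q$$
is an algebra homomorphism.
\end{lemma}

\begin{proof}
The isomorphism trivializes $F_{p_\sigma}$; let $e$ be a generator. It is a highest weight vector in $R$. The stabilizer of its line is a parabolic subgroup $P^-\times P$, with unipotent radical $\mathbf U$. The local structure theorem (\cite{BLV}, \cite[Thm.~2.3]{Kn}) gives an isomorphism
$$R[e^{-1}]\simeq k[\mathbf U]\otimes R[e^{-1}]^{\mathbf U},$$
equivariant for $P^-\times P$. No reducedness is needed here: apply the theorem to the dual of the simple module generated by $e$, and pull back.

The coroots of the Levi subgroup vanish at $\rho(p_\sigma)$. Since $\rho(\sigma)$ is dominant, they vanish on all of $\Lambda_\sigma$. So all simple Levi submodules of $R[e^{-1}]^{\mathbf U}$ are one--dimensional, and this ring equals $Y_\sigma$. Let $\varepsilon:R[e^{-1}]\to A$ be the product of the evaluation at $1\in\mathbf U$ with $a$. This homomorphism is invariant under $\diag T$. It is also invariant under $T_\sigma\times1$, where $T_\sigma\subset\wT$ is the common kernel of $\Lambda_\sigma$.

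For $\alpha\in\Pi$, let $\xi_\alpha$ be a root vector of weight $-\alpha$. Then $\varepsilon\circ(0,\xi_\alpha)$ is an $A$--derivation at $\varepsilon$, of weight $-\alpha$ for $\diag T$. It vanishes on $Y_\sigma$, where $\diag T$ acts trivially. So it comes from an element of weight $-\alpha$ in $A\otimes\operatorname{Lie}\mathbf U$, and such an element is a multiple of $(\xi_\alpha,0)$. Thus there is $q_\alpha\in A$ with
\begin{equation}\label{eq:stab}
\varepsilon\circ(q_\alpha\xi_\alpha,\xi_\alpha)=0 .
\end{equation}
If $\alpha\notin\Lambda_\sigma$, comparison of the weights of $T_\sigma\times1$ shows that we may take $q_\alpha=0$.

We claim that $\varepsilon=\varepsilon_q\circ\Phi$ on $R$. Consider elements $y\otimes v^*\otimes v$. If $v$ is a highest weight vector, both sides agree by $\diag T$--invariance. Both satisfy \eqref{eq:stab}, which expresses the values at $\xi_\alpha v$ through those at $v$. The claim follows by induction on the weight of $v$.

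Now let $f,f'\in R$. By the claim, $\varepsilon_q$ kills all translates of $\Phi(ff')-\Phi(f)*\Phi(f')$. But $\varepsilon_q$ kills no nonzero highest weight vector of $\cV_q$. So $\Phi$ is multiplicative.

For uniqueness, let $\alpha\in\Pi\cap\Lambda_\sigma$, and take $p\in\sigma^0$ with $2\rho(p)-\alpha\in\rho(\sigma)$. Then $\langle\rho(p),\alpha^\vee\rangle>0$, so $V_{2\rho(p)-\alpha}\subset V_p\otimes V_p$. This component of the product determines $q_\alpha$.
\end{proof}

\subsection{Classification}

A \emph{framing} of a marked family is a choice of graded isomorphisms $Y_\sigma\simeq A[\Lambda_\sigma]$ for all $\sigma$. The framings form an $H$--torsor.

\begin{theorem}\label{thm:families}
The scheme $Z$ is of finite type. An $H$--stable open subscheme $Z^0\subset Z$ represents the functor of framed marked families of polarized stable reductive varieties with support $\cD$.
\end{theorem}

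\begin{proof}
Give the variables values in $A$ that satisfy Definition~\ref{def:Z}(1). Put $e_p=(a_\sigma(p))_\sigma$ and
\begin{equation}\label{eq:R}
R=\bigoplus_{p\in\Gamma}Ae_p\otimes\End V_p\ \subset\ \prod_\sigma\cV_{q_\sigma}.
\end{equation}
The vectors $e_r$ over a given weight have disjoint supports, and $e_r$ has entry $1$ at $\sigma(r)$. So a vector $b$ lies in their span if and only if $b=\sum b_{\sigma(r)}e_r$. In $k[\wG]$, the product of the blocks $\lambda$ and $\mu$ is the sum of the blocks $\nu$ with $V_\nu\subset V_\lambda\otimes V_\mu$. Therefore \emph{the equations \eqref{eq:Z} say exactly that $R$ is a subalgebra.}

Take a framed family. Normalize $e_p$ so that its image in $Y_{\sigma(p)}$ is a monomial, and let $a_\sigma(p)$ be the coefficient of its image in $Y_\sigma$. Lemmas~\ref{lem:support}--\ref{lem:vinberg} identify $R(X,L)$ with \eqref{eq:R}. This gives an $A$--point of $Z$ which determines the framed family. A change of framing is the action of $H$.

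Conversely, take an $A$--point of $Z$, and let $Y=\bigoplus Ae_p$. Let $p\in x^0$ and $p'\in x$. If $\sigma$ contains another cell over $\rho(x)$, then $p$ is not visible from $\sigma$. Hence \eqref{eq:Z} gives the rules \eqref{eq:rules}, the unit being $a_\tau(p)a_\tau(p')$ with $\tau=\sigma(p+p')$. Now $\Gamma\cap x^0$ is finitely generated over the finitely generated monoid $\Gamma\cap x$. It follows that $Y$ is generated by finitely many $e_p$, and $R$ by their blocks. Likewise $k[Z]$ is generated by the $q_{\sigma,\alpha}$, the entries of these $e_p$, and the inverses of the entries with $p\in\sigma$.

We check that a geometric fiber of $\Spec R$ is an affine stable reductive variety. It is reduced, and its multiplicities are bounded.

By \cite[Lemma~2.1]{AB1}, seminormality can be tested on $Y$. Let $y$ be an element of weight $\lambda$ in the seminormalization of $Y$. For each $p$ over $\lambda$, the invariant function $y/e_p$ on the connected set $\{e_p\ne0\}$ is integral over $k$, hence constant. Subtracting an element of $Y$, we may assume that all these constants vanish. A homogeneous integral equation shows that $y$ also vanishes where all these $e_p$ do. So $y=0$, and $Y$ is seminormal.

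Next, every irreducible invariant closed subvariety is multiplicity--free. Its weight monoid is saturated in $\wL$, because $e_{Np}$ is a unit multiple of $e_p^N$. By \cite[Lemma~2.3, Prop.~2.4]{AB1}, all stabilizers are connected.

Let $Z^0$ be the open set over which $R_1$ has no base point on $X=\Proj R$. There $X$ is flat and $L=\cO(1)$ is invertible. On a geometric fiber, the map from $R$ to $k\oplus\bigoplus_{n>0}H^0(X,L^n)$ is finite and bijective on spectra, so it is an isomorphism. By \eqref{eq:rules}, the diagram $(\cC_\kappa)$ is the constant diagram of $\cD$. So the fibers have support $\cD$; in particular they are connected, and $R=R(X,L)$. The projections in \eqref{eq:R} provide a framing. By the uniqueness in Lemma~\ref{lem:vinberg}, the two constructions are inverse to each other.
\end{proof}

\section{Moduli of stable reductive pairs}\label{sec:mod}

\subsection{Transversality as stability}

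Let $E=\bigoplus\End V_c$, where $c$ runs over the points of $\Gamma$ of degree one. For conjugation--invariant pairs, replace each $\End V_c$, here and below, by its line of scalar matrices; the proofs are the same. Fix a basis of each summand.

A point $(s_c)\in E$ defines the section $s=\sum e_c\otimes s_c$. A change of framing multiplies $s_c$ by $h_{\sigma(c)}(\rho(c))$. For each $\sigma$ put
$$E_\sigma=\bigoplus_{c\text{ visible from }\sigma}\End V_c\ \oplus\ k^{\Pi\cap\Lambda_\sigma},$$
and let $H_\sigma$ act with the weights $\rho(c)$ and $-\alpha$. We have an equivariant monomial map
$$\Psi:Z\times E\to\prod_\sigma E_\sigma,\qquad
\Psi_\sigma=\big(a_\sigma(c)s_c,\ q_{\sigma,\alpha}\big).$$

Let $E_\sigma^s$ be the set of points such that the weights of the nonzero coordinates generate a cone containing $\rho(p_\sigma)$. This is the semistable locus for the character $\rho(p_\sigma)$. By the choice of $\Sigma$, such a cone contains all of $\rho(\sigma)$, so the stabilizers on $E_\sigma^s$ are finite. All the weights lie in an open half--space. Hence the geometric quotient $E_\sigma^s/H_\sigma$ is a projective toric variety. Put
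$$(Z\times E)^s=\Psi^{-1}\Big(\prod E_\sigma^s\Big).$$

Suppose that the weights of a set of coordinates of $E_\tau$ generate a cone containing $\rho(\tau)$, and let $0\ne p\in\Gamma\cap\tau$. By (C), we can then write
\begin{equation}\label{eq:Np}
N\rho(p)=\sum_{i=1}^n\rho(c_i)-\gamma,\qquad V_{Np}\subset\bigotimes_{i=1}^nV_{c_i},
\end{equation}
where the $c_i$, and the simple roots occurring in $\gamma$, come from these coordinates.

\begin{lemma}\label{lem:stable}
A geometric point of $Z\times E$ defines a stable reductive pair if and only if it lies in $(Z\times E)^s$.
\end{lemma}

\begin{proof}
Let $I\subset R$ be the radical of the ideal generated by the translates of $s$. We get a stable pair exactly when $I=R_+$; this condition includes membership in $Z^0$. In $\cV_{q_\sigma}$, the translates of $s$ span the blocks $\rho(c)$ with $a_\sigma(c)s_c\ne0$.

Suppose $I=R_+$. Then $R$ is finite over the subalgebra generated by the translates of $s$. So the weights of the image of $R$ in $\cV_{q_\sigma}$ lie in finitely many translates of the cone generated by the weights of the nonzero coordinates of $\Psi_\sigma$. They include all multiples of $\rho(p_\sigma)$. Hence $\rho(p_\sigma)$ lies in that cone.

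Conversely, take a point of $(Z\times E)^s$, and let $0\ne p\in\tau$. By \eqref{eq:Np}, the image of $I$ in $\cV_{q_\tau}$ contains the block $N\rho(p)$. So some $y\in I\cap Y$ of that weight has a nonzero coefficient at $e_{Np}$. Then $e_py$ is a nonzero multiple of $e_p^{N+1}$, and $e_p\in I$. Thus $I=R_+$.
\end{proof}

\begin{lemma}\label{lem:finite}
The morphism $\Psi:(Z\times E)^s\to\prod E_\sigma^s$ is finite.
\end{lemma}

\begin{proof}
The target is covered by affine charts obtained by inverting, for every $\tau$, a set of coordinates as in \eqref{eq:Np}. Over such a chart, the ring of the source is generated by finitely many ratios $a_\sigma(p)/a_\tau(p)$ with $0\ne p\in\tau$. We show that these are integral.

The vector $e_p^N$ is a unit multiple of $e_{Np}$. If $Np$ is not visible from $\sigma$, then $a_\sigma(p)^N=0$. Suppose that it is visible. Multiplying the blocks $c_i$ in \eqref{eq:R}, we see that the vector with entries $b_\sigma=q_\sigma^\gamma\prod a_\sigma(c_i)$ is a combination of the $e_r$ over $N\rho(p)$. So $(b_\sigma,b_\tau)$ is a multiple of $(a_\sigma(Np),a_\tau(Np))$, and
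$$a_\sigma(p)^N\,b_\tau=a_\tau(p)^N\,b_\sigma .$$
Multiply both sides by the chosen coordinates of the $s_{c_i}$. Then $b_\tau$ becomes an invertible monomial on the chart, and $b_\sigma$ becomes a monomial on $E_\sigma$, or zero. So the $N$th power of our ratio comes from the chart.
\end{proof}

\subsection{Equations of the moduli space}

\begin{theorem}\label{thm:main}
Let $\cD$ be any support. The following holds both for arbitrary and for conjugation--invariant pairs.
\begin{enumerate}
\item The stack of marked stable reductive pairs with support $\cD$ is $[(Z\times E)^s/H]$.
\item Its coarse moduli space $\M^\dagger_\cD$ is finite over the projective toric variety $\prod E_\sigma^s/H_\sigma$.
\item The scheme $\M_\cD^\dagger$ is isomorphic to a closed subscheme of a projective space defined by monomials and differences of monomials.
\item The coarse moduli space of all stable reductive pairs is the disjoint union of the projective schemes $\M_\cD=\M_\cD^\dagger/\Aut\cD$. If $\cD$ is multiplicity--free, then $\M_\cD=\M_\cD^\dagger$.
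\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:families} and Lemma~\ref{lem:stable}. By Lemma~\ref{lem:finite}, taking $H$--invariants chart by chart produces a good quotient that is finite over $\prod E^s_\sigma/H_\sigma$. The stabilizers are finite, so this quotient is geometric and is the coarse moduli space. This proves (2), and (4) follows by Lemma~\ref{lem:support}.

For (3), let $\mathcal A=k[Z\times E]$. Its defining relations are monomials and differences of monomials, so its distinct nonzero monomials are linearly independent. The stable locus is the union of the sets $\{m_i\ne0\}$, for finitely many monomials $m_i$ of one nonzero $H$--weight $\chi$. For a suitable common $d$, each ring $\mathcal A[m_i^{-1}]^H$ is generated by finitely many fractions $m/m_i^d$, where $m$ is a monomial of weight $d\chi$ divisible by $m_i$.

These monomials $m$, together with the $m_i^d$, have the complement of $(Z\times E)^s$ as their common zero set. They define an immersion $\M_\cD^\dagger\to\bP^n$, which is closed by (2). The image is defined by the kernel of the corresponding map $k[x_0,\dots,x_n]\to\mathcal A$. By the linear independence above, this kernel is spanned by monomials and differences of monomials.
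\end{proof}

\subsection{Components of the moduli space}

Over $k$, the associated primes of a binomial ideal are binomial, and a binomial prime defines the closure of an orbit of a torus acting diagonally \cite[Thm.~6.1, Cor.~2.6]{ES}. We call such orbit closures toric varieties, whether they are normal or not.

An irreducible component $M'$ of $\M^\dagger_\cD$ comes from an irreducible component $Z'$ of $Z\times E$, which is thus toric. Let $\mathbb X$ be the character group of its dense torus. Let $I_\sigma$ index the coordinates of $E_\sigma$ that do not vanish identically on $Z'$. Such a coordinate has a character $\chi_i\in\mathbb X$ and an $H_\sigma$--weight $\mu_i$.

\begin{theorem}\label{thm:comp}
Every irreducible or embedded component of $\M_\cD^\dagger$, with its reduced structure, is a projective toric variety. The normalization of $M'$ is the toric variety of the Minkowski sum
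$$\sum_\sigma\Big\{\sum_{i\in I_\sigma}\xi_i\chi_i\ :\ \xi_i\ge0,\ \ \sum_{i\in I_\sigma}\xi_i\mu_i=\rho(p_\sigma)\Big\},$$
for the lattice of $H$--invariant elements of $\mathbb X$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:main}(3). For $N$ sufficiently divisible, the monomials of weight $N\rho(p_\sigma)$ embed $E^s_\sigma/H_\sigma$ into a projective space. By Theorem~\ref{thm:main}(2), their products over all $\sigma$ define a finite equivariant map from $M'$ to a projective space. The convex hull of the characters of the nonzero products is $N$ times the stated polytope.
\end{proof}

\begin{corollary}\label{cor:main}
Let $\delta$ be a $W$--invariant lattice polytope of full dimension, and let $\cD=\delta^+$. Let $(c_i)_{i\in I}$ be the weights of the coordinates of $E$. The pairs on the compactification $X_\delta$ of $G$ are dense in a component of $\M_\cD$. Its normalization is the toric variety of
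$$\sum_\sigma\Big\{\xi\in\bR^I_{\ge0}\ :\ \sum\xi_ic_i-p_\sigma\in\bR_{\ge0}\Pi\Big\},$$
for the lattice $\{\xi\in\bZ^I:\sum\xi_ic_i\in\bZ\Pi\}$.
\end{corollary}

\begin{proof}
Consider the open subset of $Z$ where all variables are nonzero. There the ratios $a_\sigma/a_\tau$ are characters, by \eqref{eq:Z}. Using $H$ we make all $a_\sigma(p)$ equal to $1$. Then $q_\sigma$ is independent of $\sigma$, and we can make it $1$ as well. So this open set is the $H$--orbit of the subalgebra $R_\delta\subset k[\wG]$. Now apply Theorem~\ref{thm:comp}.
\end{proof}

\begin{remark}
Polytopes attached to $W$--invariant subdivisions go back to Kapranov \cite{Ka}. The one above differs from the polytope given by \cite[Def.~4.14, Thm.~4.15]{AB2}, where the roots are factored out before a fiber polytope is formed.

For example, take $G=\mathrm{SL}_2$, $\delta=[-2,2]$ and conjugation--invariant pairs. That recipe yields a triangle. Our summands are, up to scale, the parts $\xi_1+2\xi_2\ge u$ of this triangle, for values of $u$ in both $(0,1)$ and $(1,2)$. Their sum is a quadrilateral, in agreement with the four symmetric lattice subdivisions of $[-2,2]$.
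\end{remark}

\section{Singularities of the moduli space}\label{sec:sing}

Two pointed schemes have the \emph{same singularity} if some pointed scheme is smooth over both. A singularity is \emph{binomial} if it occurs at a closed point of a subscheme of affine space defined by monomials and differences of monomials. By Theorem~\ref{thm:main}, all singularities of $\M_\cD^\dagger$ are binomial.

\begin{theorem}\label{thm:sing}
The following holds both for arbitrary and for conjugation--invariant pairs.
\begin{enumerate}
\item Let $G$ have rank at least $3$. Then every binomial singularity occurs on $\M_{\delta^+}$ for some $W$--invariant lattice polytope $\delta$ of full dimension.
\item Let $G$ have rank at most $2$. Then there is a binomial singularity that occurs on no $\M_\cD$ with $\cD$ multiplicity--free.
\end{enumerate}
\end{theorem}

\subsection{Parameters attached to walls}

We begin with a toric computation. Parameters of this kind are familiar from Mumford's degenerations, see \cite{Ol,GHK}; we need them over arbitrary rings.

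Let $\Theta$ be a rational polyhedral subdivision of a convex polytope $Q\subset\Lambda_\bR$ of full dimension. Its interior faces of codimension $0$, $1$, $2$ will be called \emph{pieces}, \emph{walls} and \emph{joints}. We identify them with their cones.

A \emph{$\Theta$--algebra} over $A$ is a commutative graded algebra $Y=\bigoplus Y_\lambda$, $\lambda\in\wL\cap\Cone Q$, with invertible $Y_\lambda$ and $Y_0=A$, such that $Y_\lambda\otimes Y_\mu\to Y_{\lambda+\mu}$ is an isomorphism whenever $\lambda,\mu$ lie in a common piece. A basis $(e_\lambda)$ is \emph{standard} if $e_\lambda e_\mu=e_{\lambda+\mu}$ for all such $\lambda,\mu$.

Suppose that a standard basis is given. The localization $Y_\theta$ at an interior point of a piece $\theta$ is $A[\wL]$. Let $a_\theta(\lambda)$ be the coefficient of the image of $e_\lambda$; it is $1$ if $\lambda\in\theta$. The algebra $Y$ embeds into $\prod Y_\theta$.

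Let $\omega=\theta\cap\theta'$ be a wall, with lattice $\Lambda_\omega$, and let $\phi_\omega$ be its primitive equation, positive on $\theta'$. The localization at an interior point of $\omega$ is $A[\Lambda_\omega][u,u']/(uu'-t_\omega)$ for some $t_\omega\in A$. Here $u,u'$ are the standard generators of two opposite weights with $\phi_\omega=\mp1$. Hence
\begin{equation}\label{eq:wall}
a_\theta(\lambda)=t_\omega^{\phi_\omega(\lambda)}a_{\theta'}(\lambda)\qquad\text{if }\phi_\omega(\lambda)\ge0,
\end{equation}
and symmetrically. Following the segment from a general point of $\theta$ to $\lambda$, we get
\begin{equation}\label{eq:path}
a_\theta(\lambda)=\prod_{\omega\text{ crossed}}t_\omega^{|\phi_\omega(\lambda)|}.
\end{equation}
The walls through a joint define rays, with primitive generators $v_\omega$, in the quotient lattice $\bZ^2$. Apply \eqref{eq:wall} along the two ways around the joint, from the direction $-\lambda$ to the direction $\lambda$. With $m=\det(\cdot,\lambda)$, which is an arbitrary element of $(\bZ^2)^*$, we get
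\begin{equation}\label{eq:joint}
\prod_{m(v_\omega)>0}t_\omega^{m(v_\omega)}=\prod_{m(v_\omega)<0}t_\omega^{-m(v_\omega)} .
\end{equation}
For any $\Theta$--algebra over a local ring, the same argument defines the $t_\omega$ and proves \eqref{eq:wall}--\eqref{eq:joint}, up to units.

\begin{lemma}\label{lem:walls}
The $\Theta$--algebras with a standard basis are represented by the scheme $\cN(\Theta)$ with coordinates $t_\omega$ and equations \eqref{eq:joint}.
\end{lemma}

\begin{proof}
By \eqref{eq:path}, the $t_\omega$ determine the algebra. Conversely, let them satisfy \eqref{eq:joint}. Define $Y_\lambda$ to be the module of vectors $(a_\theta)$ that satisfy \eqref{eq:wall} at all walls. The condition at one wall describes the ring $A[\Lambda_\omega][u,u']/(uu'-t_\omega)$ inside the product of its two localizations. So $\bigoplus Y_\lambda$ is an algebra. The entries of a vector in $Y_\lambda$ at the pieces containing $\lambda$ are all equal, and they determine the other entries.

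It remains to see that \eqref{eq:path} defines a vector in $Y_\lambda$. Move the starting point of the segment along a general path. When this point crosses a wall, the product changes as \eqref{eq:wall} prescribes. When the segment sweeps across a joint, one side of \eqref{eq:joint} is replaced by the other. No other changes occur.
\end{proof}

\subsection{Plane graphs}

Consider graphs in $\bR^2$ made of finitely many segments and rays, with rational vertices and with directions $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$. We allow three kinds of vertices. At each of them the equations \eqref{eq:joint} take a simple form.
\begin{itemize}
\item A \emph{tripod} has the directions $(1,0),(0,1),(-1,-1)$, or their opposites. The three parameters are equal.
\item At a \emph{crossing} of two lines, opposite parameters are equal.
\item A \emph{product vertex} has the directions $(1,0),(0,1),(-1,0),(-1,-1)$. The equations are $t_{(0,1)}=t_{(-1,-1)}$ and $t_{(1,0)}=t_{(-1,0)}t_{(0,1)}$.
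\end{itemize}
Indeed, these relations are obtained by taking $m$ primitive and orthogonal to an edge. They imply all the others, since they present the star of the vertex as a superposition of lines and tripods, each with a single parameter. All angles are less than $\pi$, so the regions of the graph are convex.

\begin{lemma}\label{lem:graph}
For any finite system of equations $u_iu_j=u_l$ there is a graph whose equations \eqref{eq:joint} are equivalent to this system, each $t_\omega$ being equal to one of the $u_i$. We may assume that at least two rays have the direction $(-1,0)$.
\end{lemma}

\begin{proof}
For each unknown take a tree of tripods with enough free ends. For each equation take a product vertex, and join its edges $(-1,0)$, $(0,1)$, $(1,0)$ to the trees of $u_i,u_j,u_l$ by polygonal paths. We require consecutive directions $d,d'$ in a path to be neighbours among the six directions. Adding a ray of direction $d-d'$ turns each corner into a tripod. Unused ends are extended to rays.

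With enough segments any two ends can be joined, and the lines carrying the segments can be moved independently. In general position, all further intersections are crossings of two edges. Each additional full turn in a path produces a ray of direction $(-1,0)$.
\end{proof}

\subsection{Groups of rank at least three}

We now prove Theorem~\ref{thm:sing}(1). A $\Theta$--algebra need not have a standard basis, even locally, so in general \eqref{eq:joint} holds only up to units. The third dimension is used to remove these units.

\begin{step}
Reduction of the equations.
\end{step}

Replace each monomial equation $m=0$ by $m=u$, $u^2=u$; the original scheme is open in the new one. Homogenize with a new unknown $u_0$. Over $u_0\ne0$ this multiplies the scheme by $\bG_m$, and we may multiply the equations by $u_0$. Finally, introduce unknowns for partial products.

Thus our singularity occurs on a scheme $\cN$ defined by equations $u_iu_j=u_l$, which are homogeneous for some positive degrees of the unknowns.

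Let $\cG_1$ be the graph of this system, in the plane with coordinates $(x,y)$. Give each edge the degree of its unknown. These weights are balanced at every vertex. So there is a convex, rational, piecewise linear function $h$ with integral slopes which bends along each edge by its weight. After a unimodular change of $(x,y)$, no edge of $\cG_1$ is parallel to the $x$--axis.

Let $\cG_2$ be the graph of the single equation $u\cdot u=u$, in the plane $(x,z)$. Let $z_1>\dots>z_n$, $n\ge2$, be the heights of its rays that point to the left.

\begin{step}
The subdivision.
\end{step}

Let $\cK=-\bR_{\ge0}\Pi$. Choose coordinates $(x,y,z,\dots)$ on $\Lambda$ in which $\cK$ lies in a very narrow cone around $w=(3,0,1,0,\dots,0)$. To do so, take an integral form $\psi$ positive on $\cK\setminus0$, start from coordinates in which $\psi(w)=0$, and apply $v\mapsto v+N\psi(v)w$ with $N$ large. We will subdivide $Q_0+\cK$, where
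$$Q_0=[-b_1,b_4]\times[-b_2,b_2]\times[-b_3,b_3]\times[-1,1]^{\dim T-3}.$$
The constants are rational, and are chosen in the following order.

\begin{itemize}
\item Take $b_1,b_2$ so that all vertices of $\cG_1$ satisfy $|x|<b_1$, $|y|<b_2$.
\item The projection of $Q_0+\cK$ to the $(x,y)$--plane lies in a slowly widening half--strip, independent of $b_3,b_4$. It meets $\cG_1$ only where $x<b$, for some $b>b_1$. Subtract an affine function from $h$ so that $h=0$ on the rest of the half--strip. Then $h\ge0$.
\item Take $b_3$ larger than all $|z_i|+h$ on $[-b_1,b]\times[-b_2,b_2]$, and larger than $|z|$ at the vertices of $\cG_2$.
\item The part $x\le b+1$ of $Q_0+\cK$ is bounded independently of $b_4$. Translate $\cG_2$ to the right until only its left--pointing rays meet the projection of this part. Take $b_4$ beyond all vertices of $\cG_2$.
\end{itemize}

For $x\ge b$, the walls are the preimages of the edges of $\cG_2$. For $x\le b$, they are the parts of the \emph{floors}
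$$z=z_1+h,\qquad z=z_i\quad(1<i<n),\qquad z=z_n-h,$$
together with the vertical walls that stand on the lowest floor, over the edges of $\cG_1$. The two prescriptions agree near $x=b$. The resulting pieces are convex and meet facet to facet. There is a single piece under the lowest floor, and above it there are layers of prisms over the regions of $\cG_1$. The prisms of the top layer form a convex set $P$.

All walls are bounded, since no edge of $\cG_2$ has a direction close to $(3,1)$. The set $P$ is bounded too, because the region of $\cG_2$ above its top left ray recedes only in directions between $(1,1)$ and $(-1,0)$. If $\Pi\ne\emptyset$, exactly one piece $\theta_\infty$ is unbounded, and it is stable under adding $\cK$.

Translate the configuration so that $Q_0$, the walls and the bounded pieces lie in the open Weyl chamber. Put $\delta=\Conv(WQ_0)$. Then
$$Q:=(Q_0+\cK)\cap\Lambda_\bR^+=\delta^+.$$
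Let $\Theta$ be the induced subdivision of $Q$. After a dilation, $\delta$ and all pieces are lattice polytopes, and the lattice points of each piece generate $\wL$. Let $\Theta'$ be the coarser subdivision in which $P$ is one piece. By Lemmas~\ref{lem:walls} and~\ref{lem:graph},
$$\cN(\Theta|_P)\simeq\cN.$$

\begin{step}
The stack of $\Theta$--algebras.
\end{step}

Let $\cF$ be the stack of $\Theta$--algebras with $t_\omega=0$ for all walls of $\Theta'$. We claim that $\cF$ is open in the stack of all $\Theta$--algebras.

Suppose that these $t_\omega$ lie in the maximal ideal of a local ring. By \eqref{eq:joint}, those coming from $\cG_2$ are unit multiples of one element $t$, and $t$ is a unit multiple of $t^2$. So they vanish.

Now consider a joint of a floor over an edge of $\cG_1$ of weight $d$. Its rays are $(-1,0)$, $(1,d')$, $(0,1)$ and, except on the lowest floor, $(0,-1)$. Here $d'=d$ on the top floor, $d'=0$ on the middle ones, and $d'=-d$ on the lowest. Taking $m=(1,0)$ in \eqref{eq:joint}, we see that the vanishing spreads along every floor. Taking $m=(0,1)$, we see that the parameters of the vertical walls just below the top floor vanish, and then those of all lower ones. This proves the claim.

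By \eqref{eq:path}, in an object of $\cF$ one has $Y_\lambda Y_\mu=0$ unless $\lambda,\mu$ lie in a common piece of $\Theta'$. Conversely, for any subdivision, multiplications on the pieces that agree on common faces define an algebra when extended by zero. Indeed, a nonzero triple product then has its three weights in one piece.

Let $\cF_0$ be the stack of $\Theta$--algebras with all $t_\omega=0$. Such an algebra is glued from the monoid algebras of the pieces by a \v Cech cocycle with values in tori. So $\cF_0$ is a quotient of a diagonalizable group by a torus, and it is smooth. By the previous paragraph, an object of $\cF$ amounts to an object $Y$ of $\cF_0$ together with a $\Theta|_P$--algebra structure on its part over $P$, agreeing with that of $Y$ on each piece. This defines a morphism $\cF\to\cF_0$.

Every object $Y$ of $\cF_0$ has, locally on the base, a standard basis over $P$. To see this, trivialize $Y_\theta$ for the piece under the lowest floor, and go up one layer at a time. For a prism $\theta$, the lattice $\wL$ is the direct sum of the lattice of its base and of $\bZ\epsilon$, where $\epsilon$ is the vertical unit vector. So extending the trivialization from the base means choosing a generator of $(Y_\theta)_\epsilon$. These invertible modules are identified across the vertical walls. The identifications are consistent around each vertical joint, whose lattice contains $\epsilon$. Since the plane is simply connected, the generators can be chosen compatibly in the whole layer. On the top layer we obtain a standard basis.

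Therefore $\cF\to\cF_0$ is locally a product with $\cN$. So our singularity occurs on $\cF$.

\begin{step}
Passage to the moduli space.
\end{step}

Take $\cD=Q$; the fan $\Sigma$ refines $\Theta$. The equations \eqref{eq:Z} with $\gamma=0$ say that the $e_p$ span an algebra $Y$. It is a $\Theta$--algebra when $a_\sigma(p)$ is invertible for all $\sigma,p$ in a common piece. By \eqref{eq:rules} this is an open condition. Every $\Theta$--algebra with trivialized $Y_\sigma$ arises in this way. Let $Z_\cF\subset Z$ be the open subscheme where $Y$ belongs to $\cF$. We determine the possible $q$ for a given $a$.

Let $\theta\ne\theta_\infty$ be a piece of $\Theta'$. The projection to the factors $\sigma\subset\theta$ maps $Y$ onto its part $Y|_\theta$ over $\theta$. The nonzero weights there are strictly dominant, so $V_{\lambda+\mu-\alpha}\subset V_\lambda\otimes V_\mu$ for any two of them. Regard $(q_{\sigma,\alpha})_{\sigma\subset\theta}$ as an element of weight $-\alpha$ in $\prod A[\wL]$. By \eqref{eq:Z}, it multiplies $(Y|_\theta)_+^2$ into $Y|_\theta$. It is thus a global function of weight $-\alpha$ on $\Proj Y|_\theta$. This scheme is flat and projective with connected reduced geometric fibers, so the function is zero.

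Fix $\tau\subset\theta_\infty$. For $\sigma\subset\theta_\infty$, the ratio $a_\sigma/a_\tau$ on $\theta_\infty$ is a character $g_\sigma$, and \eqref{eq:Z} forces $q_{\sigma,\alpha}=g_\sigma(\alpha)^{-1}q_{\tau,\alpha}$.

Conversely, these formulas give a solution for any $q_\tau$. Indeed, for $\gamma\ne0$ both sides of \eqref{eq:Z} vanish unless $p,p'\in\theta_\infty$. In that case $p+p'-\gamma$ lies in $\theta_\infty$, and in no other piece because the walls are bounded. The equation then holds by the formulas.

So $Z_\cF$ is an affine space bundle over an $H$--torsor over $\cF$, and our singularity occurs at a point of $Z_\cF$. Choose $s$ with all coordinates nonzero. The weights of the nonzero coordinates of $\Psi_\sigma$ include all lattice points of the piece containing $\sigma$. Hence the resulting point lies in $(Z\times E)^s$ and has trivial stabilizer. The quotient map to $\M_\cD$ is smooth there. This proves Theorem~\ref{thm:sing}(1).

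\subsection{Groups of rank at most two}

\begin{lemma}\label{lem:two}
If $G$ has rank at most $2$ and $\rho$ is injective, then the component group of $H^1(\Delta/W,\Aut)$ is a $2$--group.
\end{lemma}

\begin{proof}
We write $H^i(\Delta)$ for these cohomology groups, and allow disconnected complexes.

An edge $\eta$ is either reversed by a reflection, or it has two endpoints that are not conjugate under $W$. By (A), in both cases $\Aut(\eta)$ maps onto the product of the groups $\Aut(v)=\bG_m$ over the classes of its endpoints. So $H^1=0$ for every complex of dimension at most one. For a reversed edge, $\Aut(\eta)$ has at most two components. For any other edge, the kernel of the map to one endpoint is $\bG_m$. Hence, for a path in $\Delta/W$ with at most one reversed edge, $H^0$ has at most two components.

If $\Delta$ has polygons, then some edge $\eta$ belongs to exactly one polygon $\delta$, because $|\Delta|$ lies in a plane. Remove the $W$--orbits of $\eta$ and $\delta$ to get a complex $\Delta'$. Modulo $W$, the boundary of $\delta$ is either a cycle without reversed edges, or a path with reversed edges only at its ends. So its part $\Delta''$ in $\Delta'$ is a disjoint union of paths as above.

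The poset of faces of $\delta$ has a largest element, so it has no higher cohomology. The Mayer--Vietoris sequence gives an exact sequence
$$H^0(\Delta'')\to H^1(\Delta)\to H^1(\Delta')\to0 .$$
We conclude by induction on the number of polygons.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}(2)]
Fix $\Delta$ and a connected component of $H^1(\Delta/W,\Aut)$. The pairs with these data form an irreducible constructible subset of $\M_\cD$. Finitely many such sets cover $\M_\cD$, so each irreducible component is the closure of one of them.

The algebras $R_\delta$, the split groups $\Aut(\delta)$ and the space $\M_\cD$ are defined over $\bQ$. Let $\iota$ be an automorphism of $k$ that fixes all roots of unity of $2$--power order. By Lemma~\ref{lem:two}, conjugation by $\iota$ preserves each of our sets. Hence it preserves each irreducible component of $\M_\cD$.

For $u\in k$ consider the Artin ring
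$$\cO_u=k[x,y,z]\big/\big((x^2-yz,\ y^2-xz,\ z^2-uxy)+(x,y,z)^3\big).$$
Its singularity determines the net of conics, as the quadratic part of the ideal of the tangent cone. So it determines the discriminant cubic $a^3+b^3+u^2c^3+(u-4)abc$ of this net. The $j$--invariant of this cubic is a nonconstant rational function of $u$.

Hence, for a large prime $\ell$, there are primitive $\ell$th roots of unity $\zeta,\zeta'$ for which $\cO_\zeta$ and $\cO_{\zeta'}$ have different singularities. Both are binomial: treat $u$ as an unknown and add the equation $u^\ell=1$. Choose $\iota$ as above with $\iota(\zeta)=\zeta'$.

Suppose that the singularity of $\cO_\zeta$ occurs at a point of $\M_\cD$. Since $\cO_\zeta$ is Artinian, it occurs at all nearby closed points, and so on a dense open subset of some irreducible component. Conjugating by $\iota$, we find the singularity of $\cO_{\zeta'}$ on a dense open subset of the same component. This is a contradiction.
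\end{proof}

\section{Generalizations}

\subsection{Stable spherical varieties}

Fix a finite--dimensional $G$--module $V$, a subgroup of $\wL$, and a rational convex polytope $Q\subset\Lambda_\bR^+$. Let $\Gamma$ be the intersection of the subgroup with $\Cone Q$. A stable spherical variety over $\bP(V)$ of this type is given by a reduced $\wG$--algebra $R\simeq\bigoplus_{\lambda\in\Gamma}V_\lambda$ with a finite equivariant homomorphism $\Sym V^*\to R$.

By \cite{AB3}, these objects have unique limits and a projective coarse moduli space $M$. Their irreducible components are polarized spherical varieties, which fall into finitely many isomorphism classes. The irreducible components of $M$ are rational \cite[Thm.~4.3.4]{AB3}. The gluing groups used there yield more.

\begin{theorem}\label{thm:sph}
Every irreducible component of $M$, with its reduced structure, carries an action of a torus with a dense orbit.
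\end{theorem}

\begin{proof}
By the finiteness just quoted, all the algebras are generated by a fixed finite set of summands $V_\lambda$. Trivializing them presents the moduli stack as a torus quotient of a locally closed subscheme of an invariant Hilbert scheme \cite[Thm.~4.7]{AB2}. The stack is separated, with finite stabilizers. So, in characteristic zero, the formation of its coarse space commutes with products and with passing to closed substacks.

Fix $R$, with multiplication maps $m_{\lambda\mu}^\nu:V_\lambda\otimes V_\mu\to V_\nu$. Its irreducible components are quotients $R_i=\bigoplus_{\lambda\in\Gamma_i}V_\lambda$. If $m_{\lambda\mu}^\nu\ne0$ and $\nu\in\Gamma_i$, then $\lambda,\mu\in\Gamma_i$.

Let $\mathbb D$ be the diagonalizable group of \v Cech cocycles $(g_{ij})$, where $g_{ij}$ is an equivariant automorphism of the quotient algebra with weight set $\Gamma_i\cap\Gamma_j$. For each $\lambda$ choose $i(\lambda)$ with $\lambda\in\Gamma_{i(\lambda)}$. Let $g_i(\lambda)$ be the scalar by which $g_{i,i(\lambda)}$ acts on $V_\lambda$. We twist $R$ by multiplying each nonzero $m_{\lambda\mu}^\nu$ by
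\begin{equation}\label{eq:twist}
g_i(\lambda)\,g_i(\mu)\,g_i(\nu)^{-1},\qquad\nu\in\Gamma_i .
\end{equation}
This factor is a character of $\mathbb D$, independent of $i$. The twisted algebra embeds into $\prod R_i$ by the scalars $g_i$. Conversely, an algebra with the same components has such an embedding, so it is isomorphic to a twist of $R$.

Choose bases of the spaces $\Hom^G(V^*,V_c)$ for $c\in\Gamma$ of degree one, and let $\mathbb T$ be the torus that scales the coordinates. It has finitely many orbits on the maps $V^*\to R_1$. Hence $M$ is covered by finitely many sets $O$, each obtained from one object by applying the torus $\mathbb S=\mathbb D^0\times\mathbb T$. An irreducible component $M'$ is the closure of one such $O$.

Let $S$ be a smooth chart of the reduced substack over $M'$. The points over $O$ are dense in $S$. So every map $m_{\lambda\mu}^\nu$ that vanishes for $R$ vanishes in the family over $S$. Thus \eqref{eq:twist} defines a twisted multiplication over $\mathbb S\times S$. It is commutative and associative, since this holds at a dense set of points of a reduced scheme.

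On each fiber, the action of $\mathbb S$ does not change which of the $m_{\lambda\mu}^\nu$ are nonzero, nor which $V_c$ lie in the image of $V^*$. So it preserves the set of generators, the reducedness, and the finiteness over $\Sym V^*$. The construction is compatible with isomorphisms of families. Hence $\mathbb S$ acts on the substack, and on its coarse space $M'$, with the dense orbit $O$.
\end{proof}

\subsection{Open questions}

We do not know whether the spaces of Theorem~\ref{thm:sph} are binomial as schemes. Lemma~\ref{lem:vinberg} uses the subgroup $\diag T$, which has no counterpart for a general spherical variety. We have also not determined exactly which binomial singularities occur in rank two, nor whether Theorem~\ref{thm:sing}(2) extends to supports that are not multiplicity--free.

\end{document}
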